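\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Handlebodies with maximum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $OH_g$ be the maximum order of a finite group of orientation-preserving diffeomorphisms of the handlebody of genus $g>1$. We determine $OH_g$ for every $g$ such that $g-1$ is squarefree. For arbitrary $g$ we give an explicit lower bound, computed from the divisors of $g-1$, and prove that it equals $OH_g$ on a set of genera of lower density greater than $0.998$.

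In particular, $OH_g=8(g-1)$ for two thirds of all genera. For more than a quarter of all genera $OH_g=4(g+1)$, and the maximum is attained by an action which extends over $S^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

A sufficiently symmetric surface in the 3-sphere bounds a handlebody. So the symmetry that a surface can display in space is limited by the symmetry of the handlebody, and one would like to know this limit for each genus. This is the three-dimensional counterpart of the maximum order problem for Riemann surfaces. We solve it here for more than $99.8\%$ of all genera.

Let $V_g$ be the orientable handlebody of genus $g>1$, and write $N=g-1$ throughout. Actions are smooth, faithful and orientation-preserving. The groups $C_n$ and $D_n$ are cyclic of order $n$ and dihedral of order $2n$, and $p$ always denotes a prime. ``Almost all'' means all outside a set of natural density zero.

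Let $OH_g$ be the maximum order of a finite group acting on $V_g$. Zimmermann \cite{Z1} proved that $OH_g\le 12(g-1)$, and McCullough, Miller and Zimmermann \cite{MMZ} developed the general theory of such actions. Miller and Zimmermann \cite{MZ} showed that $OH_g\ge4(g+1)$, that both bounds are attained infinitely often, and that $OH_g$ is $8(g-1)$ or $12(g-1)$ for odd $g$. The groups attaining $12(g-1)$ are studied further in \cite{Si,CZ,Z2}.

Let $OE_g$ be the maximum order of an action on the closed surface of genus $g$ which extends over $S^3$ for some embedding. Wang, Wang, Zhang and Zimmermann \cite{WWZZ} proved that $OE_g\le OH_g$ and determined $OE_g$ for all $g$. It equals $4(g+1)$ unless $g$ is a square or one of finitely many exceptions. They record the determination of $OH_g$ as open. As far as we know, its exact value has been known only on sets of genera of density zero.

Our first result gives $OH_g$ on an explicit set of density $6/\pi^2$. Put
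\[
\mathcal M=\{1,2,3,42,14630\}\cup\Bigl(\bigl\{\tfrac{j}{24}(p^3-p): p\ge5,\ j=1,2,6\bigr\}\setminus\{14,55\}\Bigr).
\]

\begin{theorem}\label{sqfree}
Suppose $N=g-1$ is squarefree. If $N\in\mathcal M$, then $OH_g=12N$. If $N\notin\mathcal M$ and $\gcd(N,6)>1$, then $OH_g=8N$. In all other cases $OH_g$ is the largest order in the following table whose condition can be satisfied.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline Order & Condition\\\hline
$6N$ & every prime factor of $N$ is $\equiv1\pmod 3$\\\hline
$24N/5$ & $N=5(p^3-p)/24$ or $N=5(p^3-p)/48$, with $p\ge7$\\\hline
$(p^3-p)/2$ & $N=\frac{(n-2)(p^3-p)}{8n}$, with $n\ge6$, $p\equiv\pm1\pmod{2n}$\\\hline
$4nN/(n-2)$ & $\frac{(n-2)(p^3-p)}{4n}$ divides $N$, with $4\mid n$, $p\equiv n\pm1\pmod{2n}$\\\hline
$4(N+2s)$ & $s\mid N$ and $N/s\equiv-2\pmod s$\\\hline
\end{tabular}
\end{center}
\end{theorem}

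The last row always applies with $s=1$, and then gives $4(g+1)$.

To allow square factors we need some notation. For odd $p$ and $k\ge3$ prime to $p$, let $d(p,k)$ be the order of the subgroup $\gen{p,-1}$ of $(\Z/k)^*$. This number is even. We say that $e$ \emph{fits} $d$ if $d\le e\le3d/2$ or $e\ge2d$. We write $n_p$ for the $p$-part of $n$.

\begin{definition}\label{adm}
A pair $(m,n)$ of positive integers with $n\ge3$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(A)] $n$ is odd and $m=2s$ with $s$ odd. For each prime factor $p$ of $s$, with exponent $e$, either $p\mid n$, or $e$ fits $d(p,\ell)$ for some prime $\ell\mid n$.
\item[(B)] $4\mid n$ and $m$ is odd. The exponent of each prime factor $p$ of $m$ fits $d(p,n_2)$.
\item[(C)] $4\mid n$, and $q(q^2-1)/(2n)$ divides $m$ for some prime power $q\equiv n\pm1\pmod{2n}$.
\item[(D)] $n=4$ and $m$ is even.
\end{itemize}
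Put $F(g)=4(g-1+m)$, where $m$ is as large as possible among the admissible pairs with $m(n-2)=2(g-1)$.
\end{definition}

Such a pair exists: take $(2,g+1)$ for even $g$ and $(g-1,4)$ for odd $g$.

For a prime power $q\equiv\epsilon\pmod{12}$, $\epsilon=\pm1$, put $v(q)=q(q+\epsilon)/2$. These are the numbers $55,91,253,325,\dots$. Let $\mathcal E$ be the set of $g$ such that $N$ is prime to $6$ and is divisible by $p^7$ or by $p^2v(q)$, for some $p\ge5$ and some such $q$.

\begin{theorem}\label{formula}
We have $OH_g\ge F(g)$ for every $g>1$, and $OH_g=F(g)$ for almost all $g\notin\mathcal E$. The upper density of $\mathcal E$ is less than $0.0015$.
\end{theorem}

This shows how often the most symmetric handlebody can be seen in $S^3$.

\begin{corollary}\label{dens}
(1) The set of $g$ with $OH_g=8(g-1)$ has natural density $2/3$.

(2) The set of $g$ with $OH_g=OE_g$ has lower density greater than $1/4$ and upper density at most $1/3$.

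(3) Theorem \ref{formula} also holds for the maximum order of a finite group of homeomorphisms of a compact bordered surface, orientable or not, of algebraic genus $g$.
\end{corollary}

The function in (3) was studied by May \cite{Ma}.

We do not determine $OH_g$ for every $g$. When $g-1$ is not squarefree, Theorem \ref{formula} leaves open the genera in $\mathcal E$ and a further set of density zero.

Our method is to reduce, by orbifold theory, to finite quotients of $D_2*_{C_2}D_n$. For even $g$ these have dihedral Sylow 2-subgroups, so the Gorenstein--Walter theorem applies. This use of parity follows work of Breda d'Azevedo, Nedela and \v Sir\'a\v n on regular maps \cite{BNS}. We then compare the possible orders with explicit constructions, one prime at a time. Lemma \ref{rare} adapts an argument of Bertram \cite{Be}, which Tucker and Young applied to triangle groups (see \cite{Y}). For Riemann surfaces with $g-1$ prime, the analogue of Theorem \ref{sqfree} is due to Accola and to Belolipetsky and Jones (see \cite{BJ}).

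Section \ref{prelim} collects facts on orbifolds and groups, and Section \ref{strategy} outlines the argument. Section \ref{lower} constructs the actions and Section \ref{upper} restricts them. The main results are proved in Sections \ref{most} and \ref{exact}. Section \ref{examples} contains examples.

\section{Orbifolds and finite group actions}\label{prelim}

Write $(k,l,r)$ for the spherical triangle group with these indices. The following description comes from \cite{MMZ,MZ}; compare \cite[Section 2]{WWZZ}.

\begin{proposition}\label{types}
Suppose $G$ acts on $V_g$ and $|G|>4N$. Then $\partial V_g/G$ is a sphere with four cone points. Their indices, called the \emph{type} of the action, determine the order:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline Type & $(2,2,2,n)$, $n\ge3$ & $(2,2,3,3)$ & $(2,2,3,4)$ & $(2,2,3,5)$\\\hline
$|G|$ & $4nN/(n-2)$ & $6N$ & $24N/5$ & $30N/7$\\\hline
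\end{tabular}
\end{center}
The fundamental group of $V_g/G$ is either $C_2*C_3$, of type $(2,2,3,3)$, or an amalgam $(k,l,r)*_{C_r}(k',l',r)$, where $k,l,k',l'$ are the four indices. The group $G$ is a quotient of it in which both factors embed. Conversely, every such finite quotient acts on the handlebody whose genus is given by the table.
\end{proposition}

In particular, $G$ is generated by four elements with product $1$, whose orders are the four indices. The main amalgam is
\[
\Gamma_n=D_2*_{C_2}D_n=\gen{a,b,c\mid a^2,\ b^2,\ c^2,\ (ac)^2,\ (bc)^n}.
\]
We put $z=bc$, and use the same letters for the images in any quotient.

\begin{definition}
A \emph{$\Gamma_n$-group} is a finite quotient $G$ of $\Gamma_n$ in which $\gen{a,c}$ and $D=\gen{b,c}$ embed. Its \emph{index} is $m=|G:D|$.
\end{definition}

A $\Gamma_n$-group of index $m$ acts on $V_g$ with type $(2,2,2,n)$, where
\begin{equation}\label{genus}
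m(n-2)=2N,\qquad |G|=2nm=4(N+m).
\end{equation}

\begin{lemma}\label{gamma}
If $G$ has type $(2,2,2,n)$ with $n\ge4$, and $3\nmid N$, then $G$ is a $\Gamma_n$-group.
\end{lemma}

\begin{proof}
The other amalgams of these types are $D_3*_{C_3}S_4$, with $|G|=8N$, and $D_3*_{C_3}A_5$, with $|G|=20N/3$. Both force $3\mid N$.
\end{proof}

\begin{lemma}\label{once}
Suppose $p^2\nmid|G|$ and $G$ has a chief factor of order $p$.

(1) $G$ has a quotient $C_p\rtimes C$ with $C\le\mathrm{Aut}(C_p)$. In particular $G$ is not perfect.

(2) If $G$ has type $(2,2,2,3)$, $(2,2,3,3)$, $(2,2,3,4)$ or $(2,2,3,5)$, and $p$ divides none of the indices, then the type is $(2,2,3,3)$ and $p\equiv1\pmod3$.
\end{lemma}

\begin{proof}
(1) Pass to a quotient in which the chief factor is a normal Sylow subgroup. Take a complement, and factor out the kernel of its action.

(2) The abelianization of $G$ has exponent dividing $6$ for type $(2,2,3,3)$, and dividing $2$ for the other types. So if the conclusion fails, then $|C|\le2$. Each of the four generators then maps to a reflection or to $1$, and a generator of order $3$ maps to $1$. The number of reflections is even, so there are at most two, and they are equal. They cannot generate $C_p\rtimes C$.
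\end{proof}

Let $O(G)$ be the largest normal subgroup of odd order in $G$. It is solvable by the Feit--Thompson theorem. We use the Gorenstein--Walter theorem in the following form; see \cite{GW} and \cite[Section 16.3]{Go}.

\begin{theorem}\label{GW}
Suppose $G$ is generated by 2-elements and has dihedral Sylow 2-subgroups, possibly of order $4$. Then $G/O(G)$ is a 2-group, $A_7$, $\PSL_2(q)$ or $\PGL_2(q)$, with $q$ odd.
\end{theorem}

We also use two standard groups of facts from \cite{Hu}.

First, in a solvable group, a normal subgroup which centralizes every chief factor of $p$-power order has a normal $p$-complement. If such a subgroup is generated by $p'$-elements, its order is therefore prime to $p$.

Second, let $q\equiv\epsilon\pmod4$ with $\epsilon=\pm1$. Every nontrivial element of $\PGL_2(q)$ either has order the characteristic, or lies in a cyclic \emph{torus} of order $q\pm1$. A torus meets $\PSL_2(q)$ with index $2$, and has a dihedral normalizer of order $2(q\pm1)$. This normalizer contains reflections both inside and outside $\PSL_2(q)$. The centralizer of an involution is such a normalizer. Its order is $2(q-\epsilon)$ for involutions in $\PSL_2(q)$, and $2(q+\epsilon)$ for the others.

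For $p\ge5$, a subgroup of $\PGL_2(p)$ not containing $\PSL_2(p)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, or fixes a point of the projective line. The subgroups $S_4$ are conjugate and self-normalizing, and the normalizer of a $D_3$ has order $12$. Hence a given $D_3$ lies in at most two subgroups $S_4$.

\section{Strategy and outline of finding $OH_g$}\label{strategy}

{\bf 1. The lower bound.} We realize every admissible pair by a $\Gamma_n$-group. If $N$ is divisible by $2$ or $3$, this already gives $OH_g\ge8N$. By Proposition \ref{types} the only larger value is $12N$.

\noindent{\bf 2. The upper bound.} If $N$ is prime to $6$, we apply Theorem \ref{GW} to an arbitrary $\Gamma_n$-group. When $G/O(G)$ is a 2-group we recover (A) and (B), with ``fits'' replaced by ``is at least''. When $G/O(G)=\PGL_2(q)$ we recover (C), unless $g\in\mathcal E$.

\noindent{\bf 3. The remaining actions.} These are the actions of the types in Lemma \ref{once} and the perfect $\Gamma_n$-groups. They occur only for a set of genera of density zero. For squarefree $N$ we list them.

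\section{Realizing the admissible pairs}\label{lower}

\begin{lemma}\label{mult}
Suppose a $\Gamma_n$-group $G$ of index $m$ has a homomorphism $\sigma$ to $\{\pm1\}$ with $\sigma(a)=\sigma(b)=-1$ and $\sigma(c)=1$. Then every positive multiple of $m$ is the index of a $\Gamma_n$-group.
\end{lemma}

\begin{proof}
Here $n$ is even, so killing $c$ maps $\Gamma_n$ onto the infinite dihedral group. The kernel $K$ of $\Gamma_n\to G$ maps onto an infinite cyclic group of translations. The preimage in $K$ of its subgroup of index $j$ is normal in $\Gamma_n$. The quotient is a $\Gamma_n$-group of index $jm$.
\end{proof}

The next lemma supplies the prime powers in (A) and (B). Let $T_k=D_k\times\gen w$, with $w$ of order $2$, if $k$ is an odd prime. Let $T_k=D_k$ and $w=z^{k/2}$ if $k\ge4$ is a power of $2$. In both cases $T_k$ is a quotient of $\Gamma_k$, with $a\mapsto w$.

\begin{lemma}\label{heis}
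Let $p$ be odd and prime to $k$, and let $e$ fit $d=d(p,k)$. Then $\Gamma_k\to T_k$ lifts to a surjection onto a group $P\rtimes T_k$, where $|P|=p^e$ and $[P,z]=P$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $k$-th root of unity over $\mathbb Q_p$. The polynomial
\[
f=\prod_{i\in\gen{p,-1}}(x-\zeta^i)
\]
has coefficients in $\Z_p$. The ring $R=\Z_p[x]/(f)$ is free of rank $d$, and $1-x$ is a unit in it. It has an involution $u\mapsto\bar u$ with $\bar x=x^{-1}$. This involution permutes the roots of $f$ freely, so $R^-=\{u:\bar u=-u\}$ has rank $d/2$.

Since $e$ fits $d$, we can write $e=jd+i$ with $j\ge1$ and $0\le i\le jd/2$. Make $\tilde P=R/p^j\times R^-/p^j$ a group by
\[
(u,t)(u',t')=(u+u',\ t+t'+u\bar u'-\bar uu').
\]
Its commutator subgroup is the central subgroup $R^-/p^j$. The group $T_k$ acts by
\[
z(u,t)=(xu,t),\qquad c(u,t)=(\bar u,-t),\qquad w(u,t)=(-u,t).
\]
For even $k$ this is consistent, because $x^{k/2}=-1$. Every subgroup of $R^-/p^j$ is invariant. Factor out one of index $p^i$ to obtain $P$, of order $p^e$.

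In $P\rtimes T_k$ put $b=zc$ and $a=(1,0)w$. Then $a$ is an involution commuting with $c$, so the relations of $\Gamma_k$ hold. The element $a\cdot zaz^{-1}$ lies in $P$ and has first coordinate $1-x$. Its conjugates under $z$ generate $P/P'$, and hence $P$. So $a,b,c$ generate $P\rtimes T_k$. Finally $[P,z]$ maps onto $(1-x)R/p^j=P/P'$, so it is $P$.
\end{proof}

\begin{proposition}\label{realize}
For every admissible pair $(m,n)$ there is a $\Gamma_n$-group of index $m$. Hence $OH_g\ge F(g)$ for all $g$, and $F(g)\ge8N$ if $\gcd(N,6)>1$.
\end{proposition}

\begin{proof}
\emph{Cases (A) and (B).} In case (A) let $B=D_n\times\gen a$, which has index $2$. In case (B) let $B=D_n$ with $a=z^{n/2}$, which has index $1$. Let $K$ be the kernel of $\Gamma_n\to B$.

For each odd prime power $p^e$ exactly dividing $m$, we find a quotient $G_p$ of $\Gamma_n$ in which the image $K_p$ of $K$ has order $p^e$. The image of $K$ in $\prod G_p$ is then $\prod K_p$, since the orders are coprime. So the image of $\Gamma_n$ in $B\times\prod G_p$ is a $\Gamma_n$-group of index $m$.

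Suppose we are in case (B), or in case (A) with $p\nmid n$. Take $G_p=P\rtimes T_k$ from Lemma \ref{heis}, with $k=n_2$ or $k=\ell$ respectively. The map $\Gamma_n\to T_k$ factors through $B$, so $K_p\le P$. The group $G_p/K_p$ is a quotient of $B$, so its elements of odd order commute with $z$. Therefore $P=[P,z]\le K_p$.

Suppose we are in case (A) with $p\mid n$. Put $z'=aza$. Then
\[
\Gamma_n=(\gen z*\gen{z'})\rtimes\gen{a,c},
\]
where $a$ exchanges $z$ and $z'$, and $c$ inverts both. The free product $C_{n_p}*C_{n_p}$ is infinite and residually a finite $p$-group. Hence $\Gamma_n$ has quotients $Q\rtimes\gen{a,c}$, with $Q$ an arbitrarily large $p$-group, through which the map onto $D_{n_p}\times\gen a$ factors. The chief factors inside $Q$ have order $p$, since the irreducible modules of $\gen{a,c}$ over $\mathbb F_p$ are one-dimensional. So there is a quotient $G_p$ which is an extension of $D_{n_p}\times\gen a$ by a group $P$ of order $p^e$. Again $K_p\le P$. The order of the quotient $G_p/K_p$ of $B$ has $p$-part at most $n_p$, so $K_p=P$.

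\emph{Case (C).} Write $q-\epsilon=nh$ with $h$ odd. In a torus of $\PGL_2(q)$ of order $q-\epsilon$ choose $z$ of order $n$. Then $z\notin\PSL_2(q)$. Choose a reflection $c\in\PSL_2(q)$ in the normalizer of the torus, and put $b=zc$. The centralizer of $c$ contains an involution $a\notin\PSL_2(q)$.

Now $\gen{a,b,c}$ is a $\Gamma_n$-group whose index divides $q(q^2-1)/(2n)$. The map $\PGL_2(q)\to\{\pm1\}$ restricts to the homomorphism $\sigma$ of Lemma \ref{mult}, and that lemma applies.

\emph{Case (D).} Apply Lemma \ref{mult} to $D_4\times\gen a$.

The inequality $OH_g\ge F(g)$ follows from \eqref{genus}. The pair $(N,4)$ satisfies (D) if $2\mid N$, and satisfies (C) with $q=3$ if $3\mid N$.
\end{proof}

\section{The $\Gamma_n$-groups with $g-1$ prime to $6$}\label{upper}

In this section $G$ is a $\Gamma_n$-group of index $m$, and $N$ is prime to $6$. Put $O=O(G)$ and $H=G/O$. By \eqref{genus}, $3\nmid m$, and one of two cases occurs.
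\begin{itemize}
\item $n$ is odd and $m\equiv2\pmod4$. Then $\gen{a,c}$ is a Sylow 2-subgroup.
\item $4\mid n$ and $m$ is odd. Then $D$ contains a Sylow 2-subgroup.
\end{itemize}
So Theorem \ref{GW} applies.

\begin{proposition}\label{solv}
Suppose $H$ is a 2-group. Then $(m,n)$ satisfies (A) or (B) with ``fits'' replaced by ``is at least''. In particular, $(m,n)$ is admissible if no seventh power of a prime divides $N$.
\end{proposition}

\begin{proof}
The group $G$ is solvable.

Let $n$ be odd. Then $z\in O$, and $G$ is generated by $a$ and $c$ modulo the normal closure of $z$. So this normal closure is $O$.

Suppose $p\mid m/2$ and $p\nmid n$. Then $O$ is generated by $p'$-elements and has order divisible by $p$. So $z$ acts nontrivially on some chief factor $W$ of $p$-power order. The eigenvalues of $z$ on $W$ include a root of unity of order $k>1$, with $k\mid n$. They are closed under $p$-th powers, and under inversion because $czc=z^{-1}$. Hence
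\[
\dim W\ge d(p,k)\ge d(p,\ell)
\]
for any prime $\ell\mid k$. Since $p\nmid 2n$, the order of $W$ divides $m$.

Now let $4\mid n$, and put $u=z^{n/2}$. The group $H$ is dihedral of order $2n_2\ge8$, and the centralizer of $c$ in $H$ is $\gen{c,u}$. Since $\gen{a,c}$ embeds in $H$, we may replace $a$ by $ac$ if necessary and assume $a\equiv u$ modulo $O$. Then $a$ and $u$ are conjugate, by Sylow's theorem in $O\gen u$. So the normal closure $L$ of $u$ contains $a$. It follows that $G=LD$, and that $m$ divides $|L|$.

Suppose $p\mid m$. Since $L$ is generated by involutions, $u$ acts nontrivially on some chief factor $W$ of $p$-power order. Its $(-1)$-eigenspace $W^-$ is nonzero and $D$-invariant. The eigenvalues of $z^{n/n_2}$ on $W^-$ are primitive $n_2$-th roots of unity. As before, $\dim W^-\ge d(p,n_2)$.

By coprime action, $|W^-|$ divides $|O:C_O(u)|$. This index divides $|O:O\cap D|=m$, because $u$ is central in $D$.

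For the last assertion, note that if $d$ is even and $d\le e\le6$, then $e$ fits $d$.
\end{proof}

\begin{proposition}\label{nonsolv}
Suppose $H$ is not a 2-group. Then $3\mid n$, and $H$ is $\PSL_2(q)$ or $\PGL_2(q)$ with $q$ prime to $6$.

(1) If $H=\PSL_2(q)$, then $G$ is perfect. Either $G=H$, or $p^2\mid N$ for some $p$.

(2) If $H=\PGL_2(q)$, then $q\equiv\pm1\pmod{12}$. Either $(m,n)$ satisfies (C), or $p^2v(q)\mid N$ for some $p\ge5$.
\end{proposition}

\begin{proof}
The order of $H$ is divisible by $3$ and $m$ is not. So $\gen z$ contains a nontrivial Sylow 3-subgroup of $G$. Thus $3\mid n$, and we can exclude $A_7$ and $q=9,27,\dots$, whose Sylow 3-subgroups are not cyclic. The group $\PSL_2(3)$ is not generated by involutions. If $H=\PGL_2(3)$, then $4\mid n$, and the image of $z$ would have order divisible by $12$. This proves the first assertion.

Let $m_0$ be the index in $H$ of the image of $D$, and $n_0$ the order of the image of $z$. Then
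\[
m=m_0\,|O:O\cap D|.
\]
If $H=\PSL_2(q)$, then $G$ is perfect, since its abelianization is a 2-group and hence a quotient of $H$.

If $H=\PGL_2(q)$, then $8$ divides $|G|$, so $4\mid n_0$ and $m_0$ is odd. The image of $z$ therefore lies in a torus of order $q-\epsilon$, with $(q-\epsilon)/n_0$ odd. In particular it is not in $\PSL_2(q)$. Moreover
\begin{equation}\label{m0}
m_0=\frac{q(q^2-1)}{2n_0}=\frac{q(q+\epsilon)}2\cdot\frac{q-\epsilon}{n_0}.
\end{equation}
Since $3\nmid m_0$, we get $q\equiv\epsilon\pmod{12}$ and $v(q)\mid m_0$.

Suppose some chief factor of $G$ inside $O$ has order $p^k$ with $k\ge3$. The group $O\cap D$ is cyclic, so it covers a subgroup of order at most $p$ of this factor. Hence $p^2m_0$ divides $m$, and $p\ge5$. This gives the second alternative in (1) and in (2).

We may now assume that all chief factors inside $O$ have order $p$ or $p^2$. Let $L$ be the last term of the derived series of $G$, so that $L/(L\cap O)=\PSL_2(q)$. A proper normal subgroup of the perfect group $L$ lies in $O$. So every nontrivial quotient of $L$ contains a four-group. But a perfect subgroup of $\mathrm{GL}_2(p)$ lies in $\mathrm{SL}_2(p)$, which has only one involution. Thus $L$ centralizes all chief factors inside $O$. Being perfect, it centralizes $O$.

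The Schur multiplier of $\PSL_2(q)$ has order $2$, so $L\cap O=1$. Therefore $L\times O$ has index $1$ or $2$ in $G$, and all its involutions lie in $L$.

If the index is $1$, then $G=L$, because $G$ is generated by involutions. If it is $2$, then $H=\PGL_2(q)$. Since $z=bc\notin L\times O$, one of $b,c$ lies in $L$. So $z$ has order $2$ in $G/L$. As $G$ embeds in $H\times G/L$, we obtain $n=n_0$. Now \eqref{m0} gives (C).
\end{proof}

\section{The maximum order for most genera}\label{most}

\begin{lemma}\label{rare}
For almost all $g$, there is no action on $V_g$ of type $(2,2,2,3)$, $(2,2,3,3)$, $(2,2,3,4)$ or $(2,2,3,5)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $x\to\infty$. By Brun's sieve \cite[Theorem 2.2]{HR}, all but $O(\delta^{1/2}x)$ of the integers $N\le x$ have a prime factor $p>x^\delta$ with $p\equiv2\pmod3$. The implied constant is absolute. Only $o(x)$ integers are divisible by the square of such a prime. So consider $N=pk$ with $p\nmid k$ and $k<x^{1-\delta}$.

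If $G$ has one of the four types, then $|G|$ divides $120pk$, and $p$ divides $|G|$. By Lemma \ref{once}(2), the Sylow $p$-subgroup is not normal. Hence $p\mid t-1$ for some divisor $t>1$ of $120k$.

For given $k$ this leaves $O(\tau(120k)\log x)$ primes $p$, where $\tau$ counts divisors. Summing over $k$ gives $O(x^{1-\delta}\log^2x)$ values of $N$. Finally let $\delta\to0$.
\end{proof}

\begin{lemma}\label{perfect}
For almost all $g$, no perfect $\Gamma_n$-group $G$ with $G/O(G)=\PSL_2(q)$ satisfies \eqref{genus}, for any $n$ and $q$.
\end{lemma}

\begin{proof}
Put $h_q=|\PSL_2(q)|$. By Lemma \ref{once}(1), a prime which divides $|O(G)|$ exactly once also divides $h_q$. So $|G|=h_quw$, where $u\mid h_q$ and every prime factor of $w$ occurs at least twice.

There are $O(\sqrt y)$ such numbers $w\le y$. Hence the number of possible orders $|G|\le12x$ is
\[
O\Bigl(\sum_q\tau(h_q)\sqrt{x/h_q}\Bigr)=O(\sqrt x).
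\]
The genus is determined by $|G|$ and its divisor $n$. So at most $x^{1/2+o(1)}$ genera $g\le x$ occur.
\end{proof}

We need four numerical estimates:
\begin{equation}\label{sums}
\begin{gathered}
\sum_{p\ge5}p^{-2}<0.092,\qquad \sum_{p\ge5}p^{-7}<0.00002,\\
\sum_{s>1,\ \gcd(s,6)=1}s^{-2}=\frac{\pi^2}9-1<0.097,\qquad \sum_q\frac1{v(q)}<0.048.
\end{gathered}
\end{equation}
For the last one, sum over all integers $q=12j\pm1$ with $j\ge1$. The terms with $j\le3$ contribute less than $0.0394$, and the others less than $0.008$.

If $k$ is prime to $6$, a residue class modulo $k$ contains $x/(3k)+O(1)$ positive integers up to $x$ which are prime to $6$. In each union of classes below, only $O(\sqrt x\log x)$ classes contribute an integer up to $x$. So the upper density of the union is at most $\frac13\sum1/k$.

\begin{proof}[Proof of Theorem \ref{formula}]
The inequality is Proposition \ref{realize}. By \eqref{sums}, the upper density of $\mathcal E$ is at most
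\[
\tfrac13(0.00002+0.092\cdot0.048)<0.0015.
\]
Let $g\notin\mathcal E$ avoid the exceptional sets of Lemmas \ref{rare} and \ref{perfect}. Let $G$ act on $V_g$ with $|G|=OH_g>4N$. Then $G$ has type $(2,2,2,n)$ with $n\ge4$.

If $\gcd(N,6)>1$, then $|G|\le8N\le F(g)$. Otherwise $G$ is a $\Gamma_n$-group by Lemma \ref{gamma}. Propositions \ref{solv} and \ref{nonsolv} show that $(m,n)$ is admissible, where $m$ is the index. Hence $|G|=4(N+m)\le F(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dens}]
(1) For almost all $g$ with $\gcd(N,6)>1$ we have $OH_g=8N$, by Proposition \ref{realize} and Lemma \ref{rare}. These genera have density $2/3$.

Suppose $N$ is prime to $6$ and $OH_g=8N$. Then there is a $\Gamma_4$-group of index $N$. By Propositions \ref{nonsolv} and \ref{solv}, every prime factor of $N$ occurs at least twice. Such $N$ have density zero.

(2) By \cite{WWZZ}, $OE_g=4(g+1)$ for almost all $g$. So the upper bound follows from (1).

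For the lower bound let $N$ be squarefree and prime to $6$, so that $g\notin\mathcal E$. Suppose $F(g)>4(g+1)$. A pair of kind (B) has $m=1$, so the pair defining $F(g)$ is of kind (A) or (C).

In case (A), $N=s(n-2)$ with $s\mid n$ and $s>1$. Then $N\equiv-2s\pmod{s^2}$ and $N\ge s(s-2)$. In case (C), some $v(q)$ divides $N$, by the factorization \eqref{m0} and because $3\nmid N$. By Theorem \ref{formula} and \eqref{sums}, the set where $OH_g=4(g+1)$ has lower density at least
\[
\tfrac13(1-0.092-0.097-0.048)>\tfrac14.
\]

(3) Call this maximum $\mu(g)$. Thickening a bordered surface to an orientable interval bundle gives $\mu(g)\le OH_g$; see \cite{MZ}. Conversely, $\Gamma_n$ is the fundamental group of a quadrilateral orbifold with three mirror sides $a,c,b$ and one boundary side. So a $\Gamma_n$-group acts on a bordered surface of the algebraic genus given by \eqref{genus}. Hence $F(g)\le\mu(g)\le OH_g$.
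\end{proof}

\section{List of the maximum orders for squarefree $g-1$}\label{exact}

We use the following results on simple groups.
\begin{itemize}
\item $\PSL_2(p)$ is a $\Gamma_3$-group for $p=5$ and all $p\ge13$ \cite{Si}. Here $\Gamma_3$ is the extended modular group.
\item $\PSL_2(8)$ and $J_1$ act on handlebodies with order $12(g-1)$, while $\PSL_2(7)$, $\PSL_2(11)$ and $A_7$ do not \cite[Theorem 4]{Z2}.
\item A nonabelian simple group of order not divisible by $16$ is $\PSL_2(q)$ with $q$ odd, $\PSL_2(8)$, $A_7$, $J_1$ or a Ree group ${}^2G_2(3^{2k+1})$, $k\ge1$. See \cite{GW,Wa} and \cite[Chapter 16]{Go}.
\end{itemize}

\begin{proposition}\label{twelve}
For squarefree $N$, we have $OH_g=12N$ if and only if $N\in\mathcal M$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $|G|=12N$. Then $G$ is generated by involutions $x_1,x_2,x_3$ whose product has order $3$. By Lemma \ref{once}, every abelian chief factor is a 2-group or a 3-group.

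If $G$ is solvable, then $N\mid6$. We exclude $N=6$, that is, $|G|=72$. A 2-group quotient of $G$ is generated by the $x_i$ with $x_1x_2x_3=1$, so it has order at most $4$. Hence the Sylow 3-subgroup is not normal, and there are four of them. The action on them maps $G$ onto $S_4$, since $A_4$ is not generated by involutions.

The kernel has order $3$ and is centralized by $G'$. So the preimage of the normal four-group is a direct product, and $G$ has a quotient of order $18$. In that quotient an even number of the $x_i$ are nontrivial. It is then generated by at most two involutions, with product of order at most $3$. This is impossible.

If $G$ is not solvable, it has exactly one nonabelian composition factor $S$, because $16\nmid|G|$. The order of $S$ is not divisible by $27$, or by $p^2$ for $p\ge5$. So $S$ is one of $\PSL_2(p)$, $\PSL_2(8)$, $A_6$, $A_7$, $J_1$. Then $N=j|S|/12$, where $j=|G|/|S|$ divides $6$.

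Suppose $j=3$. Since $G$ has no quotient $C_3$, it is a perfect central extension of $S$. Then $S$ is $A_6$ or $A_7$, and $27$ divides $|G|$, a contradiction.

Thus $j\in\{1,2,6\}$, and $j=1$ when $8$ divides $|S|$. The groups $\PSL_2(8)$, $A_6$ and $J_1$ give $N=42$, $30$ and $14630$. The value $30$ also arises from $p=5$, $j=6$. The group $A_7$ does not occur, and neither do $\PSL_2(7)$ and $\PSL_2(11)$ with $j=1$. Hence $N\in\mathcal M$.

\emph{Sufficiency.} The values $1,2,3,42,14630$ are realized by $D_6$, $S_4$, $D_3\times D_3$, $\PSL_2(8)$ and $J_1$. Killing $a$ maps $\Gamma_3$ onto $D_3$. So if $S=\PSL_2(p)$ is a $\Gamma_3$-group, so are $S\times C_2$ and $S\times D_3$. This settles $p\ne7,11$. For $p=7$ and $j>1$, the number $N$ is not squarefree.

It remains to realize $N=110$ and $N=330$. In $\PGL_2(11)$ choose $D_3=\gen{b,c}$ with $b,c\notin\PSL_2(11)$. The centralizer of $c$ is $D_{10}$, so $c$ lies in five four-groups.

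A proper subgroup containing this $D_3$ lies in the normalizer of $\gen z$ or in one of at most two subgroups $S_4$. In each of these, $c$ lies in just one four-group. So some four-group $\gen{a,c}$ generates $\PGL_2(11)$ together with $D_3$. This gives $N=110$.

Replacing $a$ by $ac$, we may assume $a\in\PSL_2(11)$. The surjections of $\Gamma_3$ onto $\PGL_2(11)$ and onto $D_3$ then induce the same map onto $C_2$. The image of $\Gamma_3$ in their product has order $3\cdot1320$, which gives $N=330$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sqfree}]
By Propositions \ref{twelve}, \ref{realize} and \ref{types}, we may assume that $N\notin\mathcal M$ and that $N$ is prime to $6$.

\medskip\noindent{\bf Every row is realized.} The last two rows are cases (C) and (A) of Proposition \ref{realize}.

For the first row choose $\omega\in\Z/N$ of multiplicative order $3$ modulo every prime factor of $N$. The affine maps $t\mapsto-t$ and $t\mapsto\omega t+1$ have orders $2$ and $3$. Their commutator is translation by a unit. So they generate a quotient of $C_2*C_3$ of order $6N$.

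For the second row let $G$ be whichever of $\PGL_2(p)$ and $\PSL_2(p)$ has order $24N/5$. Its Sylow 2-subgroups are $D_4$. Fix a subgroup $A\cong D_3$ of $\PSL_2(p)$ and an involution $c\in A$. There are $(p-\epsilon)/2\ge4$ involutions $u\ne c$ of $\PSL_2(p)$ which commute with $c$. For each of them, $c$ lies in a subgroup $B_u\cong D_4$ of $G$ with centre $\gen u$.

If $\gen{A,B_u}\ne G$, this subgroup is dihedral or $S_4$. In the dihedral case $u$ is the involution of the torus containing the rotations of $A$. There are at most two subgroups $S_4$ containing $A$. In each of them $c$ is a transposition, so it lies in only one $D_4$. Thus at most three choices of $u$ fail, and $G$ is a quotient of $D_3*_{C_2}D_4$ in which both factors embed.

For the third row choose $D_n=\gen{b,c}$ in $\PSL_2(p)$. Since $n\ge6$, any proper subgroup containing it lies in the normalizer of $\gen z$. In this normalizer the centralizer of $c$ has order at most $4$. In $\PSL_2(p)$ the centralizer of $c$ is dihedral of order at least $12$. So it contains an involution $a$ outside the normalizer, and $\PSL_2(p)=\gen{a,b,c}$ is a $\Gamma_n$-group.

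\medskip\noindent{\bf No action is larger.} Let $G$ act on $V_g$ with $|G|>4N$. Type $(2,2,2,3)$ is excluded by Proposition \ref{twelve}.

\emph{Type $(2,2,3,3)$.} The order $6N$ is squarefree, so $G$ is solvable. By Lemma \ref{once}, every prime factor of $N$ is $\equiv1\pmod3$. This is the first row.

\emph{Type $(2,2,3,5)$.} The order $30N/7$ is twice an odd number, so $G$ is solvable. By Lemma \ref{once}, it has no prime factor greater than $5$. So $N=7$ or $35$, and $|G|=30$ or $150$. The table gives the larger orders $42$ (first row) and $196$ (last row, $s=7$).

\emph{Type $(2,2,3,4)$.} Here $|G|=24k$, where $k=N/5$ is squarefree and prime to $30$. If $G$ is solvable, Lemma \ref{once} gives $k=1$, and then $N=5\in\mathcal M$.

So $G$ is not solvable. One factor of the amalgam is $D_4$ or $S_4$, so the Sylow 2-subgroups are $D_4$. Also $G$ is generated by 2-elements. By Theorem \ref{GW} and the form of $|G|$, the group $G/O(G)$ is $\PSL_2(p)$ or $\PGL_2(p)$ with $p\ge7$. The order of $O(G)$ divides $k$, so $O(G)=1$ by Lemma \ref{once}. This is the second row.

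\emph{Type $(2,2,2,n)$ with $n\ge4$.} By Lemma \ref{gamma}, $G$ is a $\Gamma_n$-group. Its index $m$ divides $2N$, so it is squarefree.

If $G/O(G)$ is a 2-group, Proposition \ref{solv} gives $m=1$, or $m=2s$ with $s\mid n$. In the first case $|G|=4g<4(g+1)$. The second case is the last row.

Otherwise we apply Proposition \ref{nonsolv}. If $(m,n)$ satisfies (C), then $q\mid m$, so $q$ is prime and we are in the fourth row. If not, then $G=\PSL_2(q)$ with $3\mid n$ and $3\nmid q$. So $n\ge6$, and $z$ lies in a torus, whence $n\mid(q\pm1)/2$. Again $q\mid m$, so $q$ is prime. By \eqref{genus}, this is the third row.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $n$ be odd and $s\mid n$. In $C_n\times C_s$ take $z=(1,1)$. Let $c$ invert both factors, and let $a$ invert only the second. Then $(C_n\times C_s)\rtimes\gen{a,c}$ is a $\Gamma_n$-group of order $4ns$, acting in genus $g=s(n-2)+1$.

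The extreme cases $s=1$ and $s=n$ have orders $4(g+1)$ and $4(\sqrt g+1)^2$. These are the two infinite series of maximum orders in $S^3$ found in \cite{WWZZ}. The intermediate values of $s$ give the rest of the last row of Theorem \ref{sqfree}.
\end{example}

\begin{example}
The following values of $OH_g$ come from Theorem \ref{sqfree}, and those of $OE_g$ from \cite{WWZZ}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline $g$ & 8 & 12 & 14 & 18 & 36 & 56 & 66 & 92 & 456\\\hline
$OH_g$ & 42 & 52 & 78 & 76 & 196 & 228 & 300 & 1092 & 2184\\\hline
$OE_g$ & 36 & 52 & 60 & 76 & 196 & 228 & 268 & 372 & 1828\\\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}
Take $q=11$ and $n=12$ in (C). Then $OH_g\ge24(g-1)/5$ whenever $275$ divides $g-1$. Taking $q=13$ gives the same bound whenever $455$ divides $g-1$. So even among the genera with $g-1$ prime to $6$, the ratio $OH_g/OE_g$ stays away from $1$ on a set of positive density.
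\end{example}

\end{document}
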